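\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[sort]{cite}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Pl}{P_{\ell}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\NPPP}{\mathsf{NP}^{\mathsf{PP}}}
\newcommand{\coNPPP}{\mathsf{coNP}^{\mathsf{PP}}}

\begin{document}

\title{The complexity of deciding whether equal lists minimize\\ the number of colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The list-color function $\Pl(G,q)$ of a graph $G$ never exceeds its chromatic polynomial $P(G,q)$. The problem of describing the graphs for which the two are equal, either for a given $q$ or for all $q$, dates from 1990. In this paper, we determine the computational complexity of both versions. For every fixed $k\ge 3$, deciding whether $\Pl(G,k)=P(G,k)$ is $\coNPPP$-complete, and so is deciding whether $\Pl(G,q)=P(G,q)$ for all $q$. Both results hold even for $(k-1)$-degenerate graphs containing $K_k$, whose chromatic number and list chromatic number are both $k$. Hence the known characterizations for two colors have no efficiently verifiable analogue for three or more colors, unless the polynomial hierarchy collapses.
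\end{abstract}

\section{Introduction}\label{secintro}

All graphs in this paper are finite and simple. We write $\N$ for the set of positive integers and put $[q]=\{1,\dots,q\}$ for $q\in\N$. A graph is \textit{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

A \textit{proper $q$-coloring} of a graph $G$ is a map $V(G)\to[q]$ under which adjacent vertices have different images. The number of such maps is given by Birkhoff's \textit{chromatic polynomial} $P(G,q)$~\cite{Birkhoff}. In list coloring, due to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, each vertex has its own set of colors. A \textit{$q$-list assignment} $L$ gives every vertex $v$ a set $L(v)\subseteq\N$ of size $q$, and $P(G,L)$ denotes the number of \textit{$L$-colorings}, i.e., proper colorings in which each $v$ takes a color from $L(v)$. The \textit{list-color function} $\Pl(G,q)$, introduced by Kostochka and Sidorenko~\cite{KS}, is the least value of $P(G,L)$ as $L$ runs over the $q$-list assignments. The graph is \textit{$q$-choosable} if $\Pl(G,q)>0$.

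Giving every vertex the list $[q]$ shows that
\begin{equation}\label{eq-basic}
\Pl(G,q)\le P(G,q).
\end{equation}
We call $G$ \textit{$q$-monophilic}~\cite{KN} if equality holds in (\ref{eq-basic}), and \textit{enumeratively chromatic-choosable}~\cite{Kaul23} if equality holds for all $q\in\N$. Donner~\cite{Donner} proved that every graph is $q$-monophilic for all large $q$. We shall need the following explicit version of his result.

\begin{theorem}[\cite{DZ23}]\label{thm-DZ}
If $G$ has at least four edges, then $\Pl(G,q)=P(G,q)$ for every integer $q\ge |E(G)|-1$.
\end{theorem}

Bounds that are better for large graphs were recently found in~\cite{ZDdegree,ZYL}. For small $q$, the basic question is the following. Kirov and Naimi~\cite{KN} date its first part to 1990.

\begin{question}[\cite{KN,Kaul23,AM}]\label{ques1}
For a given $k\in\N$, which graphs are $k$-monophilic? Which graphs are enumeratively chromatic-choosable?
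\end{question}

Every graph is $1$-monophilic. For two colors, both parts of Question~\ref{ques1} have answers that can be checked in polynomial time. The \textit{core} of a connected graph is what remains after vertices of degree one are deleted, one at a time, for as long as possible.

\begin{theorem}[\cite{KN,AM}]\label{thm-two}
A connected graph is $2$-monophilic if and only if it is not bipartite or its core is $K_1$, an even cycle or $K_{2,3}$. A connected bipartite graph is enumeratively chromatic-choosable if and only if it is $2$-monophilic.
\end{theorem}

With more colors, only special families are understood. Chordal graphs~\cite{KS} and cycles~\cite{KN} are enumeratively chromatic-choosable, and theta graphs and their cones are treated in~\cite{Chi,Barnes}. The case of complete multipartite graphs with parts of size two was recently taken up in~\cite{Allred26}. Moreover, Zhang and Dong~\cite{ZDpersist} showed that $\Pl(G,k)=P(G,k)>0$ does not force equality at $k+1$.

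Kirov and Naimi~\cite{KN} suggested that recognizing $k$-monophilic graphs might be $\mathsf{NP}$-hard, in which case one could not expect an extension of Theorem~\ref{thm-two}. Some hardness is inherited from the mere existence of colorings: since $K_{k,k^k}$ is not $k$-choosable, its disjoint union with a graph $G$ is $k$-monophilic for $k\ge 2$ exactly when $G$ is not $k$-colorable. But this says nothing about the $k$-choosable graphs, which are the ones for which the question is of interest. To our knowledge, the complexity of neither part of Question~\ref{ques1} had been determined.

In this paper, we show that both parts are complete for $\coNPPP$. Here $\NPPP$ is the class of languages accepted in nondeterministic polynomial time with an oracle for $\mathsf{PP}$, or equivalently for $\#\mathsf{P}$, and $\coNPPP$ consists of their complements. Let $\varphi(\bx,\by)$ be a Boolean formula, where $\bx\in\{0,1\}^n$ and $\by\in\{0,1\}^m$. We call $\varphi$ a \textit{yes-instance} of \textsc{E-Majsat} if there is some $\bx$ such that $\varphi(\bx,\by)=1$ for more than half of all $\by$.

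\begin{theorem}[\cite{LGM}]\label{thm-LGM}
\textsc{E-Majsat} is $\NPPP$-complete under polynomial-time many-one reductions.
\end{theorem}

Our first result encodes any instance of this problem in a single value of a list-color function, while keeping equality in (\ref{eq-basic}) at all other values.

\begin{theorem}\label{main1}
Let $k\ge 3$ be fixed. From any instance $\varphi$ of \textsc{E-Majsat}, one can construct in polynomial time a graph $G$ such that
\begin{enumerate}
\item[(i)] $G$ is $(k-1)$-degenerate and contains $K_k$;
\item[(ii)] $\Pl(G,q)=P(G,q)$ for every $q\in\N\setminus\{k\}$; and
\item[(iii)] $\Pl(G,k)<P(G,k)$ if and only if $\varphi$ is a yes-instance.
\end{enumerate}
\end{theorem}

From this we obtain the exact complexity of Question~\ref{ques1}.

\begin{theorem}\label{main2}
Let $k\ge 3$ be fixed. Deciding whether a graph is $k$-monophilic and deciding whether it is enumeratively chromatic-choosable are both $\coNPPP$-complete, even for $(k-1)$-degenerate graphs containing $K_k$. Neither problem belongs to the polynomial hierarchy unless that hierarchy collapses.
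\end{theorem}

For comparison, $k$-choosability is $\Pi_2^p$-complete for $k\ge 3$~\cite{ERT,GT}, and so lies on the second level of the hierarchy.

Our construction uses several earlier ideas. Lists that lower the number of colorings of $K_{2,t}$ were given by Kaul et al.~\cite{Kaul24}, and lower bounds for that number by the AM--GM inequality appear in~\cite{ZYL}. Zhang and Dong~\cite{ZDpersist} attached vertices of degree two to vertices whose colors are fixed by cliques when $k$ colors are available, but not when there are more; we use this device to obtain Theorem~\ref{main1}(ii).

We prove Theorem~\ref{main1} in Section~\ref{sec2} and deduce Theorem~\ref{main2} in Section~\ref{sec3}. Section~\ref{sec4} contains some remarks and a question.

\section{Proof of Theorem~\ref{main1}}\label{sec2}

Throughout this section, $k\ge 3$ and $\varphi(\bx,\by)$ are given. The graph $G$ will have $2n$ special vertices $u_1,\dots,u_{2n}$, one for each literal on $\bx$. The only way to lower the number of colorings will be to give $n$ of them, corresponding to a value of $\bx$, lists disjoint from the list used on the main part of the graph.

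We first fix some parameters. Let $N(\bx)$ be the number of $\by$ with $\varphi(\bx,\by)=0$. Thus $\varphi$ is a yes-instance if and only if $N(\bx)<2^{m-1}$ for some $\bx$. Let
$$
R_0=(k-1)^{k^2},\qquad
R_1=R_0\left(\frac{k(k-2)}{(k-1)^2}\right)^{\lfloor k^2/4\rfloor},\qquad
\rho=R_0/R_1 .
$$
Then $R_0,R_1\in\N$ and $\rho>1$. By adding unused variables, we may assume that $m\ge 1$, $n\ge 2$ and $\rho^{n-1}\ge R_0$. Put $\Theta=n+2^m-1$, let $h$ be the least positive integer with $\rho^h>2\Theta k^{3n+1}$, and set
$$
t=k^2h,\qquad A=k^2R_1^h,\qquad B=kR_0^h,\qquad W=B^n-A^n,\qquad Z_0=\Theta A^nB^{2n}.
$$
Since $h=O(n+m)$, these integers have polynomially many digits. From $B/A=\rho^h/k$ and $\rho^{hn}\ge R_0^h\rho^h$, we get
\begin{equation}\label{eq-AB}
B/A>2\Theta k^{n+1}\qquad\text{and}\qquad (B/A)^n>2\Theta k^{2n}B.
\end{equation}
In particular, $A\le B/k$ and $W\ge B^n/2$.

For $\bx\in\{0,1\}^n$, let $U_{\bx}=\{i:x_i=1\}\cup\{n+i:x_i=0\}$. For $U,S\subseteq[2n]$, define
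$$
\Phi(U)=
\begin{cases}
\Theta A^n, & \text{if } U=\emptyset,\\
W, & \text{if } |U|=1,\\
Z_0+1, & \text{if } U=\{i,n+i\}\text{ for some } i\in[n],\\
2WN(\bx), & \text{if } U=U_{\bx}\text{ for some }\bx,\\
0, & \text{otherwise,}
\end{cases}
\qquad\quad
\Psi(S)=\sum_{U\subseteq S}\Phi(U).
$$
Then $\Psi(U_{\bx})=\Theta A^n+W(n+2N(\bx))$, and so
\begin{equation}\label{eq-threshold}
\Psi(U_{\bx})A^nB^n-Z_0=A^nB^nW\bigl(2N(\bx)-2^m+1\bigr).
\end{equation}
The right-hand side is negative if $N(\bx)<2^{m-1}$, and is positive otherwise.

For each $i\in[2n]$, take a set $Q_i$ of $k-1$ new vertices, fix $z_i\in Q_i$, and take one more new vertex $r_i$. Let $X=\bigcup_{i}(Q_i\cup\{r_i\})$. Call a map $\sigma:X\to[k]$ \textit{admissible} if, for every $i$, it is injective on $Q_i$ and either $\sigma(r_i)=\sigma(z_i)$ or $\sigma(r_i)\notin\sigma(Q_i)$. For such a map, let
$$
U(\sigma)=\{i\in[2n]:\sigma(r_i)\notin\sigma(Q_i)\}\qquad\text{and}\qquad f(\sigma)=\Phi(U(\sigma)).
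$$
For all other maps, let $f(\sigma)=0$. Permuting the colors does not change $f$.

Our first step is to express $f$ as a number of ordinary colorings. Count-preserving encodings of this kind are well known (see, e.g.,~\cite{Barbanchon}), but we give a proof of the form that we need.

\begin{lemma}\label{lem-H}
One can construct in polynomial time a graph $H$ with $X\subseteq V(H)$ such that
\begin{enumerate}
\item[(a)] $X$ is independent, $H-X$ is connected, and some matching of $H$ covers $X$; and
\item[(b)] every map $\sigma:X\to[k]$ extends to exactly $k!f(\sigma)$ proper $k$-colorings of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following test. Its input consists of $\sigma$, given by the truth values of the statements $\sigma(v)=c$, together with $\by\in\{0,1\}^m$ and an integer $j\ge 0$ written with as many bits as $Z_0+2W$. It accepts if and only if $\sigma$ is admissible and one of the following holds:
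\begin{itemize}
\item $U(\sigma)=U_{\bx}$ for some $\bx$, $\varphi(\bx,\by)=0$ and $j<2W$;
\item $U(\sigma)$ is not of the form $U_{\bx}$, $\by=\mathbf{0}$ and $j<\Phi(U(\sigma))$.
\end{itemize}
For each $\sigma$, exactly $f(\sigma)$ pairs $(\by,j)$ are accepted. The test runs in polynomial time, so we can construct in polynomial time a circuit of AND and NOT gates that performs it.

Start with $X$ and a disjoint clique on vertices $o_1,\dots,o_k$. For now, we consider only colorings in which each $o_c$ has color $c$. To \textit{restrict} a vertex to $C\subseteq[k]$ is to join it to all $o_c$ with $c\notin C$. A vertex restricted to $\{1,2\}$ is called \textit{Boolean}, with color $2$ meaning true. A new Boolean neighbor of a Boolean vertex carries its negation, and a new common Boolean neighbor forces two Boolean vertices to agree. We need three further gadgets.

\smallskip
\noindent\textit{Indicators.}
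Given a vertex $v$ and a color $c$, add vertices $b_i$ for $i\in[k]\setminus\{c\}$, restrict $b_i$ to $\{c,i\}$, and make $v$ and all the $b_i$ into a clique. Each color of $v$ has exactly one extension: $b_i$ has color $c$ if $v$ has color $i$, and has color $i$ otherwise. With $c=2$, the vertex $b_1$ is Boolean and is true exactly when $v$ has color $1$. For $i\ne 1$, apply the gadget to $v$ with $c=1$, and then to the resulting vertex $b_i$ with $c=2$. In this way we obtain, for any $i\in[k]$, a Boolean \textit{indicator} which is true exactly when $v$ has color $i$.

\smallskip
\noindent\textit{One-in-three constraints.}
Given three Boolean vertices, add a vertex restricted to $\{1,2,3\}$, and force its indicators for the colors $1,2,3$ to agree with the three given vertices. There is one extension if exactly one of the given vertices is true, and there is none otherwise.

\smallskip
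\noindent\textit{AND gates.}
Given Boolean vertices $a$ and $b$, add Boolean vertices $g_1,g_2,g_3,g$, and impose one-in-three constraints on
$$
(a,g_1,g_2),\qquad (b,g_1,g_3),\qquad (\neg a,g_3,g).
$$
If $a$ is false, then $g_3$ and $g$ are false, $g_1=\neg b$ and $g_2=b$. If $a$ is true, then $g_1$ and $g_2$ are false, $g_3=\neg b$ and $g=b$. Thus there is exactly one extension, and in it $g=a\wedge b$.

\smallskip
Now add the indicators of all colors for all vertices in $X$, add Boolean vertices for the bits of $\by$ and $j$, simulate the circuit gate by gate, and join the output vertex to $o_1$. Let $H$ be the resulting graph. Each $\sigma$ has exactly $f(\sigma)$ extensions in which every $o_c$ has color $c$. As $f$ is invariant under permutations of the colors, the same holds for each of the $k!$ colorings of $o_1,\dots,o_k$. This proves (b).

Since $k\ge 3$, a vertex restricted to two colors is adjacent to some $o_c$. Every other added vertex has a neighbor that is restricted to two colors. Hence $H-X$ is connected. No edge lies inside $X$, and each vertex of $X$ can be matched into one of its own indicator gadgets. This proves (a).
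\end{proof}

We now construct $G$ in three steps. By Lemma~\ref{lem-H}(a), a spanning tree of $H-X$ and a matching from $X$ into $V(H)\setminus X$ together form a spanning tree $T$ of $H$. Let $d=|E(H)\setminus E(T)|$, and let $s$ be the least positive integer such that
\begin{equation}\label{eq-s}
(k-1)\left(\frac{k-2}{k-1}\right)^{s}k^{|V(H)|+2n(t+1)}<1 .
\end{equation}

\noindent{\bf Step 1}: Start with $H$. For each $e\in E(H)\setminus E(T)$, write $e=ab$ with $a\notin X$. Delete $e$, add a vertex $v_e$ adjacent to $a$, and add $s$ vertices adjacent to $v_e$ and $b$.

\smallskip
\noindent{\bf Step 2}: For each $i\in[2n]$, make $Q_i$ into a clique, and add a vertex $u_i$ adjacent to all of $Q_i\cup\{r_i\}$. For each $j\in[t]$, add a vertex $p_{i,j}$ adjacent to all of $Q_i$, and a vertex $w_{i,j}$ adjacent to $u_i$ and $p_{i,j}$.

\smallskip
Let $G_0$ be the graph obtained so far, and let $M=|V(G_0)|+|E(G_0)|$. Let $F$ be the subgraph of $G_0$ induced by $V(H)$, the vertices $v_e$ and the vertices $p_{i,j}$. Note that $F$ is connected.

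\smallskip
\noindent{\bf Step 3}: For each edge $ab$ of $F$, add $2M^4$ vertices adjacent to $a$ and $b$. We call them the \textit{pages} of $ab$.

\smallskip
The resulting graph is $G$, and we write $\nu$ for its total number of pages. Since $k$ is fixed, $s$, $t$ and $M$ are polynomially bounded, and the construction takes polynomial time.

\begin{lemma}\label{lem-order}
For every $v\in V(F)$, there is an ordering of $V(G_0)$ which starts with $v$ and in which each vertex has at most $k-1$ earlier neighbors.
\end{lemma}

\begin{proof}
Let $J_i=Q_i\cup\{r_i,u_i,p_{i,1},\dots,p_{i,t}\}$. The subgraph induced by $J_i$ has such an ordering starting with any prescribed vertex $v'$. Indeed, if $v'\in Q_i\cup\{u_i\}$, continue with the rest of this clique; if $v'=p_{i,j}$, continue with $Q_i$ and then $u_i$; and if $v'=r_i$, continue with $u_i$ and then $Q_i$. Each remaining vertex of $J_i$ has at most $k-1$ neighbors in $J_i$.

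Let $T_0$ be the tree formed by $T-X$ and the vertices $v_e$. No edge of $G_0$ joins two different sets $J_i$, and each vertex of $T_0$ has at most one neighbor in $\bigcup_i J_i$.

If $v\in J_i$, then order $J_i$ starting with $v$, then the other sets $J_{i'}$, and then $T_0$ by distance from any root. If $v\in V(T_0)$, then put $v$ first, then the sets $J_i$, and then the rest of $T_0$ by distance from $v$; here a set $J_i$ containing a neighbor of $v$ is started with that neighbor. In both cases, each vertex of $T_0$ has at most $2\le k-1$ earlier neighbors. All remaining vertices of $G_0$ have degree two, and we put them last.
\end{proof}

As the pages have degree two and $Q_1\cup\{u_1\}$ is a clique, Lemma~\ref{lem-order} gives Theorem~\ref{main1}(i).

Call a $q$-list assignment of $G$ \textit{standard} if every vertex other than the $u_i$ and the $w_{i,j}$ has the list $[q]$. The purpose of the pages is to let us ignore all other assignments.

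\begin{lemma}\label{lem-standard}
If $q\ge k$ and $\Pl(G,q)<P(G,q)$, then $P(G,L)<P(G,q)$ for some standard $q$-list assignment $L$.
\end{lemma}

\begin{proof}
Let $L$ be a $q$-list assignment with $P(G,L)<P(G,q)$. Once $G_0$ is colored, each page has at least $q-2$ available colors, and it has exactly $q-2$ when all lists are $[q]$. Hence
$$
P(G,L)\ge (q-2)^{\nu}\Pl(G_0,q)\qquad\text{and}\qquad P(G,q)=(q-2)^{\nu}P(G_0,q).
$$
Theorem~\ref{thm-DZ}, applied to $G_0$, now shows that $q\le M$.

Suppose that $L(a)\ne L(b)$ for some edge $ab$ of $F$. Then $q<|L(a)\cup L(b)|\le 2q$, so the list of each page of $ab$ misses a color of $L(a)\cup L(b)$. Some color $c$, say $c\in L(a)$, is therefore missed by at least $M^4/q$ pages of $ab$. By Lemma~\ref{lem-order}, we can color $G_0$ greedily from its lists so that $a$ receives $c$. Each of those pages then has at least $q-1$ available colors. Using $(1+\frac{1}{q-2})^q\ge 2$ and $q\le M$, we obtain
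$$
\frac{P(G,L)}{(q-2)^{\nu}}\ge\left(1+\frac{1}{q-2}\right)^{M^4/q}\ge 2^{M^2}\ge q^{M}\ge P(G_0,q),
$$
a contradiction.

As $F$ is connected, all its vertices have the same list, and after renaming the colors this list is $[q]$. The pages and the $ds$ vertices of degree two added in Step~1 have both of their neighbors in $F$. Changing the list of such a vertex to $[q]$ cannot increase its number of available colors. After these changes the assignment is standard, and the result follows.
\end{proof}

Next, we show that no list assignment does better than equal lists when $q\ne k$.

\begin{proposition}\label{prop-other}
For every $q\in\N\setminus\{k\}$, $\Pl(G,q)=P(G,q)$.
\end{proposition}

\begin{proof}
Both sides vanish if $q<k$. Let $q>k$, so that $q\ge 4$. By Lemma~\ref{lem-standard}, it is enough to prove that $P(G,L)\ge P(G,q)$ for each standard $q$-list assignment $L$.

Let $Y$ be the set of all vertices $w_{i,j}$. For each $i$, fix a bijection $\pi_i:[q]\to L(u_i)$ that is the identity on $[q]\cap L(u_i)$. Given a proper $q$-coloring $\theta$ of $G-Y$, let $\theta^*$ be obtained by changing the color of each $u_i$ to $\pi_i(\theta(u_i))$. The $u_i$ are pairwise nonadjacent, and a color that changes is replaced by one outside $[q]$. Thus $\theta\mapsto\theta^*$ is an injection into the set of $L$-colorings of $G-Y$. For $w=w_{i,j}$, let
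$$
C_w=\{\theta(u_i),\theta(p_{i,j})\},\qquad
C_w^*=\{\theta^*(u_i),\theta^*(p_{i,j})\},\qquad
D_w=\ln\frac{|L(w)\setminus C_w^*|}{q-|C_w|}.
$$
Now let $\theta$ be the restriction to $G-Y$ of a uniformly random proper $q$-coloring of $G$. Each value of $\theta$ has probability $\prod_{w\in Y}(q-|C_w|)/P(G,q)$. By Jensen's inequality,
\begin{equation}\label{eq-jensen}
\frac{P(G,L)}{P(G,q)}\ge\E\exp\Bigl(\sum_{w\in Y}D_w\Bigr)\ge\exp\Bigl(\sum_{w\in Y}\E D_w\Bigr).
\end{equation}

Fix $w=w_{i,j}$. Let $\delta=|L(u_i)\setminus[q]|$, and let $\eta$ be the probability that $\theta(u_i)=\theta(p_{i,j})$. To find $\eta$, condition on the colors of all vertices except $p_{i,j}$, $w$ and the pages adjacent to $p_{i,j}$. There are $q-k+1$ colors available at $p_{i,j}$, and one of them is $\theta(u_i)$, because $u_i$ is adjacent to all of $Q_i$. That color leaves $q-1$ choices for $w$, and each other color leaves $q-2$. Every page has $q-2$ choices in all cases. Hence
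\begin{equation}\label{eq-eta}
\eta=\frac{q-1}{q-1+(q-k)(q-2)}\le\frac{q-1}{2q-3}\le\frac35 .
\end{equation}

Let $\lambda=\ln\frac{q}{q-1}$ and $\mu=\ln\frac{q-1}{q-2}$. By the concavity of $\ln(1+z)$, we have $\lambda\ge\frac{q-2}{q-1}\mu\ge\frac23\mu$. Let $\mathcal A$ be the event that $\theta(u_i)=\theta(p_{i,j})\notin L(u_i)$. By symmetry among the colors, $\mathcal A$ has probability $\eta\delta/q$. On $\mathcal A$ we have $|C_w|=1$ and $|C_w^*|=2$, while $|C_w^*|=|C_w|$ otherwise. Also,
$$
|L(w)\setminus C_w^*|=q-|C_w^*|+|C_w^*\setminus L(w)|\le q,
$$
and $\ln z-\ln(z-1)\ge\lambda$ for $2\le z\le q$. It follows that
$$
D_w\ge\lambda\,|C_w^*\setminus L(w)|-\mu\,\mathbf 1_{\mathcal A}.
$$
The colors $\theta^*(u_i)$ and $\theta^*(p_{i,j})$ are uniformly distributed on $L(u_i)$ and $[q]$, respectively. So each of the $q+\delta$ colors in $[q]\cup L(u_i)$ lies in $C_w^*$ with probability at least $1/q$. At least $\delta$ of these colors are outside $L(w)$. By (\ref{eq-eta}),
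$$
\E D_w\ge\frac{\delta}{q}(\lambda-\eta\mu)\ge\frac{\delta\mu}{q}\left(\frac23-\frac35\right)\ge 0 .
$$
The proposition now follows from (\ref{eq-jensen}).
\end{proof}

It remains to consider $q=k$. For a standard $k$-list assignment $L$ and $i\in[2n]$, let
$$
\omega_i(c,c')=\prod_{j=1}^{t}\bigl|L(w_{i,j})\setminus\{c,c'\}\bigr|,\qquad
\alpha_i=\sum_{c\in[k]}\ \sum_{c'\in L(u_i)\setminus[k]}\omega_i(c,c'),\qquad
\beta_i=\sum_{c\in[k]\cap L(u_i)}\omega_i(c,c),
$$
and define the integer
\begin{equation}\label{eq-Z}
Z(L)=\sum_{S\subseteq[2n]}\Psi(S)\prod_{i\in S}\alpha_i\prod_{i\notin S}\beta_i .
\end{equation}

\begin{lemma}\label{lem-count}
There is a positive integer $\kappa$ such that every standard $k$-list assignment $L$ satisfies
$$
\kappa Z(L)\le P(G,L)<\kappa\bigl(Z(L)+1\bigr).
$$
\end{lemma}

\begin{proof}
Let $\Lambda=(k-1)^s+(k-2)^{s+1}$ and $\kappa=k!\,((k-1)!)^{2n}\Lambda^d(k-2)^{\nu}$.

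The restriction of an $L$-coloring to $V(H)$ is a map $\theta:V(H)\to[k]$ that is proper on $T$ and injective on each $Q_i$. We count the extensions of such a map. For a deleted edge $e=ab$, the $s+1$ vertices added in Step~1 can be colored in $\Lambda$ ways if $\theta(a)\ne\theta(b)$, and in $(k-1)(k-2)^s$ ways otherwise. Each $p_{i,j}$ must take the unique color $c_i\in[k]\setminus\theta(Q_i)$. The vertices $u_i,w_{i,1},\dots,w_{i,t}$ can then be colored in
$$
\xi_i=\sum_{c'\in L(u_i)\setminus\theta(Q_i\cup\{r_i\})}\omega_i(c_i,c')\le k^{t+1}
$$
ways. Finally, the pages contribute the factor $(k-2)^{\nu}$.

There are at most $k^{|V(H)|}$ maps $\theta$. By (\ref{eq-s}), those which are not proper colorings of $H$ have fewer than $\Lambda^d(k-2)^{\nu}\le\kappa$ extensions altogether. By Lemma~\ref{lem-H}(b), the other maps have exactly
\begin{equation}\label{eq-proper}
k!\,\Lambda^d(k-2)^{\nu}\sum_{\sigma\text{ admissible}}\Phi(U(\sigma))\prod_{i=1}^{2n}\xi_i
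\end{equation}
extensions, where $\xi_i$ depends only on the restriction of $\sigma$ to $Q_i\cup\{r_i\}$.

Fix $U=U(\sigma)$. For each value of $c_i$, there are $(k-1)!$ ways to color $Q_i$, and the color of $r_i$ is then determined. If $i\in U$, then $u_i$ must take a color outside $[k]$, so the values of $\xi_i$ sum to $(k-1)!\,\alpha_i$. If $i\notin U$, then $u_i$ may also take $c_i$ when $c_i\in L(u_i)$, so they sum to $(k-1)!\,(\alpha_i+\beta_i)$. Thus (\ref{eq-proper}) equals
$$
\kappa\sum_{U\subseteq[2n]}\Phi(U)\prod_{i\in U}\alpha_i\prod_{i\notin U}(\alpha_i+\beta_i),
$$
which becomes $\kappa Z(L)$ on expanding the last product.
\end{proof}

\begin{lemma}\label{lem-local}
Let $L$ be a standard $k$-list assignment, and let $i\in[2n]$.
\begin{enumerate}
\item[(a)] If $L(u_i)=[k]$, then $\alpha_i=0$ and $\beta_i\ge B$, with equality when every $L(w_{i,j})$ is $[k]$.
\item[(b)] If $L(u_i)\cap[k]=\emptyset$, then $\beta_i=0$ and $\alpha_i\ge A$, with equality for suitable lists $L(w_{i,j})$.
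\item[(c)] In all other cases, $\alpha_i\ge 1$ and $\beta_i\ge B/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $\omega_i(c,c')\ge(k-2)^t\ge 1$ and $\omega_i(c,c)\ge(k-1)^t=B/k$, and the latter is an equality if $c$ lies in every $L(w_{i,j})$. This proves (a) and (c).

For (b), it is clear that $\beta_i=0$. Fix $j$, and let $a=|L(w_{i,j})\cap[k]|$ and $b=|L(w_{i,j})\cap L(u_i)|$. Then $a+b\le k$, so $ab\le\lfloor k^2/4\rfloor$ and $(k-a)(k-b)\ge ab$. As $(c,c')$ runs over $[k]\times L(u_i)$, the number $|L(w_{i,j})\setminus\{c,c'\}|$ equals $k-2$ for $ab$ pairs, $k$ for $(k-a)(k-b)$ pairs, and $k-1$ for the rest. The product of these $k^2$ numbers is therefore at least
$$
(k-1)^{k^2}\left(\frac{k(k-2)}{(k-1)^2}\right)^{ab}\ge R_1 .
$$
By the AM--GM inequality, $\alpha_i\ge k^2R_1^{t/k^2}=A$.

To attain this bound, identify each of $[k]$ and $L(u_i)$ with $\mathbb Z_k$, and choose $C\subseteq[k]$ and $C'\subseteq L(u_i)$ of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. For each $(g,g')\in\mathbb Z_k^2$, give the list $(C+g)\cup(C'+g')$ to $h$ of the vertices $w_{i,j}$. Given $(c,c')\in[k]\times L(u_i)$, exactly $\lfloor k^2/4\rfloor$ pairs $(g,g')$ yield a list containing both colors, and the same number yield a list containing neither. Hence $\omega_i(c,c')=R_1^h$ for every such pair, and $\alpha_i=A$.
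\end{proof}

We can now decide when equality fails at $k$.

\begin{proposition}\label{prop-k}
$\Pl(G,k)<P(G,k)$ if and only if $\varphi$ is a yes-instance.
\end{proposition}

\begin{proof}
If all lists are $[k]$, then $Z(L)=\Psi(\emptyset)B^{2n}=Z_0$ by Lemma~\ref{lem-local}(a). Hence, by Lemma~\ref{lem-count}, a standard $k$-list assignment $L$ satisfies $P(G,L)<P(G,k)$ if $Z(L)<Z_0$, and $P(G,L)>P(G,k)$ if $Z(L)>Z_0$.

Suppose first that $N(\bx)<2^{m-1}$ for some $\bx$. Let $L$ be a standard assignment attaining equality in Lemma~\ref{lem-local}(b) for all $i\in U_{\bx}$, and in Lemma~\ref{lem-local}(a) for all other $i$. Only the term $S=U_{\bx}$ of (\ref{eq-Z}) is nonzero. By (\ref{eq-threshold}), $Z(L)=\Psi(U_{\bx})A^nB^n<Z_0$, and so $\Pl(G,k)<P(G,k)$.

Now suppose that $N(\bx)\ge 2^{m-1}$ for all $\bx$. By Lemma~\ref{lem-standard}, it suffices to show that $P(G,L)\ge P(G,k)$ for every standard $k$-list assignment $L$. Let
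$$
S_1=\{i:L(u_i)\ne[k]\}\qquad\text{and}\qquad S_2=\{i:L(u_i)\cap[k]=\emptyset\}\subseteq S_1 .
$$
If $S_1=\emptyset$, then changing the lists of the $w_{i,j}$ to $[k]$ cannot increase the number of colorings, so $P(G,L)\ge P(G,k)$. We may thus assume that $S_1\ne\emptyset$. All terms of (\ref{eq-Z}) are nonnegative, and we shall use Lemma~\ref{lem-local} to find one that exceeds $Z_0$.

\smallskip
\noindent{\bf Case 1}: $\{i,n+i\}\subseteq S_1$ for some $i\in[n]$.

The term $S=S_1$ is at least $\Psi(S_1)\ge Z_0+1$.

\smallskip
In the remaining cases, $S_1$ contains no such pair, and so $|S_2|\le|S_1|\le n$.

\smallskip
\noindent{\bf Case 2}: $S_2=\emptyset$.

Choose $i\in S_1$. By (\ref{eq-AB}), the term $S=\{i\}$ is at least
$$
W(B/k)^{2n-1}\ge\frac{B^{3n-1}}{2k^{2n}}>\Theta A^nB^{2n}=Z_0 .
$$

\noindent{\bf Case 3}: $1\le|S_2|\le n-1$.

Since $\Psi(S_2)\ge W$ and $A\le B/k$, by (\ref{eq-AB}) the term $S=S_2$ is at least
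$$
WA^{n-1}(B/k)^{n+1}\ge\frac{A^{n-1}B^{2n+1}}{2k^{n+1}}>\Theta A^nB^{2n}=Z_0 .
$$

\noindent{\bf Case 4}: $|S_2|=n$.

Here $S_1=S_2=U_{\bx}$ for some $\bx$. The term $S=U_{\bx}$ is at least $\Psi(U_{\bx})A^nB^n$, which exceeds $Z_0$ by (\ref{eq-threshold}).

\smallskip
Thus $Z(L)>Z_0$ in every case, and the proof is complete.
\end{proof}

Lemma~\ref{lem-order} and Propositions~\ref{prop-other} and~\ref{prop-k} together establish Theorem~\ref{main1}.

\section{Proof of Theorem~\ref{main2}}\label{sec3}

Theorem~\ref{main1} supplies the hardness in Theorem~\ref{main2}. We first give the matching upper bound.

\begin{lemma}\label{lem-member}
For every fixed $k\in\N$, the class of $k$-monophilic graphs is in $\coNPPP$. So is the class of enumeratively chromatic-choosable graphs.
\end{lemma}

\begin{proof}
A $q$-list assignment of $G$ involves at most $q|V(G)|$ colors, so we may take all its lists to be subsets of $[q|V(G)|]$. The function $(G,L)\mapsto P(G,L)$ is in $\#\mathsf P$. To certify that $G$ is not $k$-monophilic, we can therefore guess a $k$-list assignment $L$ and check that $P(G,L)<P(G,k)$ with two oracle calls.

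A graph with at most three edges is chordal, and hence enumeratively chromatic-choosable~\cite{KS}. For any other graph, Theorem~\ref{thm-DZ} shows that equality in (\ref{eq-basic}) can fail only when $q<|E(G)|$. So we can guess such a $q$ together with $L$, and proceed as before.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main2}.}
By Theorem~\ref{main1}, the graph $G$ constructed from $\varphi$ is $(k-1)$-degenerate and contains $K_k$, and the following statements are equivalent: $G$ is $k$-monophilic; $G$ is enumeratively chromatic-choosable; $\varphi$ is not a yes-instance. By Theorem~\ref{thm-LGM}, both problems are $\coNPPP$-hard on these graphs. For fixed $k$, the $(k-1)$-degenerate graphs containing $K_k$ can be recognized in polynomial time. Hence Lemma~\ref{lem-member} gives completeness, with or without this restriction.

By Toda's theorem~\cite{Toda}, the polynomial hierarchy is contained in $\mathsf P^{\mathsf{PP}}$, and hence in $\coNPPP$. If one of the two problems were in $\Sigma_j^p$ for some $j$, then $\coNPPP\subseteq\Sigma_j^p$, and the hierarchy would collapse to that level.
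\qed

\section{Concluding Remarks}\label{sec4}

Theorems~\ref{thm-two} and~\ref{main2} give a dichotomy for each part of Question~\ref{ques1}. Recognizing $k$-monophilic graphs takes polynomial time for $k\le 2$ and is $\coNPPP$-complete for every $k\ge 3$. Recognizing enumeratively chromatic-choosable graphs among those of chromatic number $k$ behaves in the same way. In particular, unless the polynomial hierarchy collapses, neither property can be characterized for $k\ge 3$ by the presence or absence of efficiently checkable objects of polynomial size, such as an ordering, a decomposition or a subgraph of a recognizable kind.

The same graphs show that the weaker property $\Pl(G,\chi(G))=P(G,\chi(G))$, studied in~\cite{AM,Allred26}, is $\coNPPP$-hard to decide. They also bear on the \textit{list-color function threshold} $\tau(G)$, the least $q_0\ge\chi(G)$ such that equality holds in (\ref{eq-basic}) for all $q\ge q_0$. Every graph in Theorem~\ref{main1} has $\tau(G)\in\{k,k+1\}$, and it is $\coNPPP$-hard to decide whether $\tau(G)=k$.

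Our graphs have vertices of very large degree, which are essential in Lemma~\ref{lem-standard}, and they need not be planar. We do not know what happens under either restriction.

\begin{question}
What is the complexity of recognizing enumeratively chromatic-choosable graphs among planar graphs, or among graphs of bounded maximum degree?
\end{question}

\end{document}
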